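\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the touchdown set]{Finiteness and rigidity of the touchdown set for the\\ MEMS problem with variable dielectric permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of the touchdown set for the parabolic MEMS equation with a variable permittivity profile $f$. For nonmonotone profiles this question has remained open even in one space dimension, where simulations suggested that touchdown may occur on a whole interval.

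We prove that, in one dimension, {\bf the touchdown set is finite for every piecewise analytic profile}, whatever the applied voltage. In dimension $n$, for analytic profiles, it is rectifiable and has finite $(n-1)$-dimensional measure. For an arbitrary H\"older continuous profile, {\bf its interior is a union of connected components of the set where $f$ is analytic}. No monotonicity, symmetry or convexity is assumed.

The main tools are a smooth system of $n+1$ equations satisfied by the touchdown points, and a unique continuation argument with respect to a local solution that touches down everywhere at once. At the junctions of a piecewise analytic profile, we use a resonance produced by the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical problem and physical background}

Let $\Omega$ be a smooth bounded domain of $\R^n$ and let $p>0$. This article is concerned with the problem
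\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=f(x)(1-u)^{-p}, & t>0,\ x\in\Omega,\\
u=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=0, & x\in\Omega,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{hypf}
f\ge0\ \hbox{ is H\"older continuous on $\overline\Omega$.}
\end{equation}
For $p=2$, it describes an electrostatic micro-electromechanical system (MEMS). An elastic membrane is pulled towards a rigid plate at unit distance, and $u$ is its deflection. The function $f$ accounts for the dielectric permittivity of the membrane and for the applied voltage; see \cite{PB}, \cite{EGG}.

Denote by $T$ the existence time of the classical solution. We assume throughout that $T<\infty$, which is the case when the voltage is large. The membrane then reaches the plate at time $T$. The {\it touchdown set} $\T$ is the closed set of those $a\in\overline\Omega$ such that $u(t_j,x_j)\to1$ along some sequence $(t_j,x_j)\to(T,a)$. In a microvalve, this is the area that closes.

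\subsection{Motivation}

Several results describe where $\T$ can lie. Guo and Souplet \cite{GS} showed that it contains no interior zero of $f$. Esteve and Souplet excluded touchdown from regions where $f$ is small \cite{ES2}, and made this criterion quantitative for $n=1$ \cite{ES1}.

Much less is known about what $\T$ looks like. Simulations for certain ``M''-shaped profiles in one dimension seemed to show touchdown on an interval (see \cite[Section 7.4]{EGG} and the account in \cite[Section 1.3]{ES2}). The structure of $\T$ for nonmonotone $f$ is stated as an open problem in \cite[Section 1]{GS}, in \cite[Section 1.3]{ES2} and in the Discussion of \cite[Section 1.3]{ES1}.

The available results concern constant or monotone coefficients. In one dimension, reflection and zero number arguments give finitely many singular points (see \cite{CM}, \cite{G1}). For the equation $u_t-\Delta u=u^q$ with subcritical $q$, Vel\'azquez \cite{Ve} bounded the $(n-1)$-dimensional measure of the blow-up set. Its $C^2$ regularity was obtained in \cite{Za}, \cite{GNZ} under additional assumptions. For constant $f$ and $p>1$, Wang and Yi \cite{WY} proved H\"older estimates up to the boundary and stratified the touchdown set. As observed in \cite{ES2}, neither the reflection method nor that of \cite{Ve} seems to apply to a general profile.

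\subsection{Main results}

When $n=1$, we call $f$ {\it piecewise analytic} if, near each $a\in\Omega$ with $f(a)>0$, it coincides with an analytic function on the left of $a$ and with a possibly different one on the right. Both functions are required to be analytic in a full neighborhood of $a$.

\begin{theorem}[Finiteness in one dimension]\label{thm1}
Let $n=1$, assume \eqref{hypf} and $T<\infty$. If $f$ is piecewise analytic, then $\T$ is a finite set.
\end{theorem}

\begin{theorem}[Structure in any dimension]\label{thm2}
Assume \eqref{hypf} and $T<\infty$. Suppose that $f$ is real analytic in $\{x\in\Omega;\ f(x)>0\}$.
\begin{itemize}
\item[(i)] Near each of its points, $\T$ is contained in the zero set of a $C^\infty$ function that vanishes only to finite order.
\item[(ii)] The set $\T$ is covered by countably many $C^\infty$ hypersurfaces, and $\mathcal H^{n-1}(\T)<\infty$.
\item[(iii)] If $\Omega$ is a ball and $f$ is radial, then $\T$ is a finite union of concentric spheres, one of which may reduce to the center.
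\end{itemize}
\end{theorem}

Our third result requires nothing beyond \eqref{hypf}. Let $\mathcal A_f$ be the largest open subset of $\Omega$ in which $f$ is real analytic.

\begin{theorem}[Rigidity of touchdown on an open set]\label{thm3}
Assume \eqref{hypf} and $T<\infty$. Then the interior of $\T$ is a (possibly empty) union of connected components of $\mathcal A_f$.
\end{theorem}

In other words, the membrane can land on an open region only if $f$ is analytic inside the interior of $\T$, and fails to be analytic at {\it every} boundary point of this interior.

\begin{disc}
(a) The hypotheses are invariant under multiplication of $f$ by a constant, so the results hold for every voltage that produces touchdown. Theorem~\ref{thm1} covers all continuous splines, and in particular the one-bump and two-bump designs of \cite{ES1} with piecewise analytic transitions. For such profiles, an interval seen in a simulation cannot be an actual touchdown set, however the parameters are tuned. Theorem~\ref{thm2} covers the usual power-law and exponential profiles, in any domain.

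(b) We first show that, for smooth $f$, the touchdown points solve an equation $\Psi(a)=0$, where $\Psi$ is a $C^\infty$ map with values in $\R^{n+1}$. Roughly, $\Psi(a)$ measures how far the solution, rescaled around $a$, is from a center-stable manifold. The difficulty is to prevent $\Psi$ from vanishing to infinite order. For constant $f$, one can compare $u$ with the solution of the ODE, as in \cite{HV}, \cite{Ve}. For variable $f$ there is no such explicit solution, and we construct a substitute by solving the equation in imaginary space variables.

(c) Several ingredients are borrowed. The construction of $\Psi$ follows the Lyapunov--Perron method (see, e.g., \cite{VI}); center manifold ideas were brought to blow-up problems in \cite{FK}. The frequency function is that of Poon \cite{Po}. The passage to imaginary variables, and heat estimates in complex domains, come from the study of reachable states in control theory \cite{SW}, \cite{ET}. The selection of a dominant mode in Section~\ref{secjunction} is a variant of an ODE lemma in \cite{FK}, \cite{MZ}. The bound on the measure of a zero set is as in \cite{Ba}.

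(d) Our proofs give no explicit bound on the number of touchdown points. We do not treat discontinuous profiles, nor the analogue of Theorem~\ref{thm1} for interfaces in dimension $n\ge2$.
\end{disc}

The article is organized as follows. Section~\ref{secode} contains the basic estimates. The map $\Psi$ is constructed in Section~\ref{secpsi}. Theorems~\ref{thm2}, \ref{thm3} and \ref{thm1} are proved in Sections~\ref{secuc}, \ref{secconv} and \ref{secjunction}, respectively. Two appendices provide a heat estimate in complex domains and the fact that $\T$ does not meet $\partial\Omega$.

\section{Type I estimate and ODE behavior}\label{secode}

The constants $c,C,K>0$ may depend on the solution and may change from line to line. We set $\delta(x)={\rm dist}(x,\partial\Omega)$ and
$$\beta=\frac1{p+1},\qquad v=1-u,\qquad s=T-t,\qquad w(s,x)=s^{-\beta}v(T-s,x),\qquad \kappa=\bigl((p+1)f\bigr)^\beta.$$
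Where $f>0$, the equation becomes
\begin{equation}\label{eqw}
(\partial_s+\Delta)(sw)=p\beta w+fw^{-p}=\kappa+Q(\kappa,w-\kappa),\qquad
Q(\kappa,q):=\beta\kappa\Bigl[\Bigl(1+\frac q\kappa\Bigr)^{-p}-1+\frac{pq}\kappa\Bigr].
\end{equation}
For $\kappa$ in a compact subset of $(0,\infty)$ and $\kappa+q\ge c$, we have $|Q|\le Cq^2$ and $|Q_q|\le C\min(1,|q|)$.

We use the following facts from \cite{GS}. First, $u_t\ge0$, and $f>0$ on $\T\cap\Omega$ (Theorem~1 there). Next,
\begin{equation}\label{GSest}
u_t\ge c\,\delta(x)\quad\hbox{and}\quad u_t\ge c\,\delta^{p+1}(x)\,v^{-p}\qquad\hbox{in }[T/2,T)\times\Omega
\end{equation}
(Lemma 2.3 there, and the inequality $J\ge0$ in the proof of Theorem 2). Integration in time gives the type~I estimate $w\ge c\,\delta(x)$. By Proposition~\ref{propbdry} in Appendix 2, whose proof uses only \eqref{GSest}, it follows that
\begin{equation}\label{compact}
\T\hbox{ is a compact subset of }\{x\in\Omega;\ f(x)>0\}.
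\end{equation}

\begin{lemma}\label{lembounds}
Let $x_0\in\T$. There exist $r_0>0$ and a ball $B$ centered at $x_0$, with $f>0$ on $\overline B$, such that the following hold.

(i) If $x,x'\in B$, $|x-x'|\le r\le r_0$ and $T-r_0^2\le t<T$, then $v(t-r^2,x')\le C\bigl(v(t,x)+r^{2\beta}\bigr)$.

(ii) If $a\in\T\cap B$, $x\in B$ and $s$ is small, then $c\le w(s,x)\le C(1+|x-a|^2/s)^\beta$.

(iii) We have $|\nabla w|\le Cs^{-C}$ in $B$. If $f$ is $C^\infty$ near $x_0$, a bound of this form holds for each spatial derivative of $w$.
\end{lemma}

\begin{proof}
Take $r_0$ small and $B=B(x_0,r_0/4)$. Let $h$ be the caloric function in $(t-4r^2,t]\times B(x,2r)$ that agrees with $v$ on the parabolic boundary. The type I estimate gives $fv^{-p}(t',\cdot)\le C(t-t')^{\beta-1}$ there, so that $0\le h-v\le Cr^{2\beta}$ by the maximum principle. Harnack's inequality yields $h(t-r^2,x')\le Ch(t,x)$, and (i) follows.

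For (ii), apply (i) along a sequence $(t_j,x_j)\to(T,a)$ with $v(t_j,x_j)\to0$, taking $r^2=s+|x-a|^2$, and use $v_t\le0$. Assertion (iii) follows from $c\le w\le s^{-\beta}$ and interior parabolic estimates at scale $\sqrt s$.
\end{proof}

\begin{lemma}\label{lemode}
As $s\to0$, we have $w(s,a+y\sqrt s)\to\kappa(a)$ in $C^1_{loc}(\R^n_y)$, uniformly with respect to $a\in\T$.
\end{lemma}

\begin{proof}
Let $x_0\in\T$ and $f_0=f(x_0)$.

{\it Step 1. We claim that $m:=\liminf u_tv^p/f_0$, as $(t,x)\to(T,x_0)$, is equal to $1$.} By \eqref{GSest}, $m>0$. Take a sequence $(t_j,x_j)$ realizing $m$ and define $r_j$ by $r_j^{2\beta}=v(t_j,x_j)$. Then $r_j\to0$ by Lemma~\ref{lembounds}(ii). Let
$$V_j(t,y)=r_j^{-2\beta}v(t_j+r_j^2t,x_j+r_jy).$$
Lemma~\ref{lembounds}(i) and $v_t\le0$ give $V_j\le C$ on $[-1,0]\times B(0,1)$. Exchanging the two points, we also get $1\le C(V_j(0,y)+\sigma^{2\beta})$ for $|y|\le\sigma\le1$. Hence $V_j\ge c$ on $[-1,0]\times B(0,\sigma)$ for some small $\sigma$.

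By Schauder estimates, a subsequence converges in $C^{1,2}_{loc}((-1,0]\times B(0,\sigma))$ to a positive solution $V$ of $V_t-\Delta V=-f_0V^{-p}$. The function $X=-V_tV^p/f_0$ satisfies $X\ge m=X(0,0)$ and
$$X_t-\Delta X+2p\,\frac{\nabla V}V\cdot\nabla X=p(p+1)\frac{|\nabla V|^2}{V^2}X\ge0.$$
By the strong maximum principle, $X\equiv m$. Therefore $\nabla V\equiv0$, and the equation for $V$ gives $m=1$.

{\it Step 2. Conclusion.} Let $\T\ni a_j\to x_0$ and $s_j\to0$. By Lemma~\ref{lembounds}(ii), a subsequence of $s_j^{-\beta}v(T+s_jt,a_j+y\sqrt{s_j})$ converges in $C^{1,2}_{loc}((-\infty,0)\times\R^n)$ to a solution $V$ of the same equation, with $V\le C(|t|+|y|^2)^\beta$. By Step 1 and integration in time, $D:=V-\kappa(x_0)|t|^\beta\ge0$. Since $\kappa(x_0)|t|^\beta$ is also a solution, $D$ is supercaloric. Thus
$$\bigl(e^{(t-t_0)\Delta}D(t_0)\bigr)(0)\le D(t,0)\le C|t|^\beta,\qquad t_0<t<0.$$
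Letting $t\to0$, we get $D\equiv0$. The lemma follows from the compactness of $\T$.
\end{proof}

\section{A smooth equation for the touchdown set}\label{secpsi}

\subsection{Similarity variables and a linear estimate}

The similarity variables centered at $a$ are $\tau=-\log s$ and $y=(x-a)/\sqrt s$. Let $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$ and $\jy=(1+|y|^2)^{1/2}$. We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the scalar product of $L^2_\rho$. Set $\mathcal L=\Delta_y-\frac12y\cdot\nabla_y$ and $A=\mathcal L+1$. For any function $Z$,
\begin{equation}\label{chvar}
(\partial_\tau-A)Z=-(\partial_s+\Delta_x)(sZ),
\end{equation}
where the two sides are computed in the variables $(\tau,y)$ and $(s,x)$ respectively.

The operator $A$ is self-adjoint in $L^2_\rho$. Its eigenvalues are $1-j/2$, $j\ge0$, and correspond to the Hermite polynomials of degree $j$. We write $\Pi_j$ for the spectral projections and $\Pi=\Pi_0+\Pi_1$ for the projection onto affine functions. Recall that
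\begin{equation}\label{hardy}
\|\jy g\|^2\le C\bigl(\|g\|^2+\|\nabla g\|^2\bigr)=C\sum_j(1+j/2)\|\Pi_jg\|^2.
\end{equation}

We call $g(\tau,y)$ {\it tempered} if, for each $\gamma>0$, there exist $C,K$ such that $|g|\le Ce^{\gamma\tau}\jy^K$. Products of tempered functions are tempered. A family is {\it uniformly tempered} if $C,K$ can be chosen independently of its members. Given $M>0$ and a nonincreasing function $\eps(\tau)\to0$, we call $b(\tau,y)$ {\it admissible} if
$$|b|\le\min\bigl(M,\eps(\tau)\jy\bigr).$$
We consider the problem
\begin{equation}\label{lin}
z_\tau=Az+bz+g\quad(\tau>\tau_1),\qquad (1-\Pi)z(\tau_1)=(1-\Pi)\phi,
\end{equation}
and the norms $\tn{g}^2_\gamma=\int_{\tau_1}^\infty e^{-2\gamma(\tau-\tau_1)}\|g(\tau)\|^2d\tau$.

\begin{lemma}\label{lemlin}
(i) Let $0<\gamma\le1/4$. There exists $\tau_\gamma$ with the following property. If $\tau_1\ge\tau_\gamma$, $b$ is admissible, $\phi\in L^2_\rho$ and $\tn g_\gamma<\infty$, then \eqref{lin} has a unique solution with $\tn z_\gamma<\infty$. Moreover,
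$$\tn{\jy z}_\gamma\le C_\gamma\bigl(\tn g_\gamma+\|\phi\|\bigr),\qquad \|\Pi z(\tau_1)\|\le C_\gamma\bigl(\tn g_\gamma+\eps(\tau_1)\|\phi\|\bigr).$$

(ii) Fix $\tau_1\ge\tau_{1/4}$. If $g$ is tempered and $\phi$ is polynomially bounded, then the solution obtained for $\gamma=1/4$ is tempered. This is uniform with respect to admissible $b$ and to data satisfying uniform bounds.
\end{lemma}

\begin{proof}
(i) First let $b=0$. For $j\ge2$, we integrate the equation for $\Pi_jz$ forward from $\tau_1$. For $j\le1$, the condition $\tn z_\gamma<\infty$ forces us to integrate it from $+\infty$. With $d_j=|1-j/2-\gamma|\ge c_\gamma(1+j)$, Young's inequality gives
$$\tn{\Pi_jz}_\gamma\le d_j^{-1}\tn{\Pi_jg}_\gamma+d_j^{-1/2}\|\Pi_j\phi\|.$$
The first estimate follows from \eqref{hardy}, and we also get $\|\Pi z(\tau_1)\|\le C\tn g_\gamma$. Since $\tn{bz}_\gamma\le\eps(\tau_1)\tn{\jy z}_\gamma$, the general case follows by contraction.

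(ii) Let $\gamma$ be small and choose $K\ge2M+6$ such that $|g|\le Ce^{\gamma\tau/2}\jy^K$ and $|\phi|\le C\jy^K$. By (i), we have $|z(\tau_1)|\le C\jy^K$. Hence $\|z\|$ is bounded on $[\tau_1,\tau_2]$, where $\tau_2=\max(\tau_1,\tau_\gamma)$. By uniqueness, $z$ coincides on $[\tau_2,\infty)$ with the solution given by (i) for the weight $\gamma$ and the datum $z(\tau_2)$. Local parabolic estimates then give $|z|\le C_Re^{\gamma\tau}$ for $|y|\le R$ and $\tau\ge\tau_1$.

For $R$ large, the function $\bar z=e^{\gamma\tau}\jy^K$ satisfies $\bar z_\tau-A\bar z-M\bar z\ge\bar z$ in $\{|y|\ge R\}$. The comparison principle in $L^2_\rho$ yields $|z|\le C\bar z$.
\end{proof}

\subsection{Construction of the map $\Psi$}

\begin{proposition}\label{proppsi}
Let $f$ be $C^\infty$ near $x_0\in\T$. There exist a ball $U$ centered at $x_0$, a map $\Psi\in C^\infty(U;\R^{n+1})$ and a cut-off function $\eta$, equal to $1$ on $U$, such that:

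(i) $\Psi=0$ on $\T\cap U$;

(ii) if $\Psi$ vanishes to infinite order at $x_0$, then every derivative $\partial_x^\alpha(\eta w)$ is tempered in the similarity variables centered at $x_0$.
\end{proposition}

\begin{proof}
{\it Step 1: A modified equation.} Let $\eta\in C_c^\infty(B)$, with $0\le\eta\le1$ and $\eta=1$ on $B(x_0,2r)$, and let $U=B(x_0,r)$. For $a\in U$, set
$$z^a(\tau,y)=\eta(x)\bigl(w(s,x)-\kappa(a)\bigr),\qquad x=a+y\sqrt s.$$
We have $\kappa(a)+z^a\ge2c_0$ and $\kappa(a)\ge2c_0$ for some $c_0>0$. Let $E\in C^\infty(\R)$ be bounded along with all its derivatives, with $E(\xi)=\xi^{-p}$ for $\xi\ge c_0$. We extend $Q(\kappa(a),\cdot)$ to $\R$ by
$$Q_a(z)=f(a)E(\kappa(a)+z)-\beta\kappa(a)+p\beta z.$$
By \eqref{eqw} and \eqref{chvar},
$$z^a_\tau=Az^a-Q_a(z^a)+\eta(x)\bigl(f(a)-f(x)\bigr)E(\kappa(a)+z^a)+G^a(\tau,y),$$
where the cut-off error $G^a$ vanishes for $|y|<r/\sqrt s$. By Lemma~\ref{lembounds}(iii), each derivative $\partial_a^\alpha G^a$ is $O(s^{-C})$, hence $O(\jy^{2C})$.

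By Lemma~\ref{lemode}, there is a nonincreasing function $\eps_0(\tau)\to0$, with $\eps_0\ge1/\tau$, such that for $\tau$ large
\begin{equation}\label{core}
|z^a(\tau,y)|\le\eps_0(\tau)/2\qquad\hbox{if }a\in\T\cap U\hbox{ and }|y|\le1/\eps_0(\tau).
\end{equation}
Take $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Put $\chi_*=\chi(z/\eps_0(\tau))$ if $|y|\le1/\eps_0(\tau)$, and $\chi_*=1$ otherwise. Define
$$F(a,\tau,y,z)=-\chi_*Q_a(z)+\eta(x)\bigl(f(a)-f(x)\bigr)E(\kappa(a)+z)+G^a(\tau,y).$$
This function is $C^\infty$ in $(a,z)$. Uniformly in $(a,z)\in U\times\R$, it has the following properties.
\begin{itemize}
\item[(F1)] $F_z$ is admissible, with $\eps=C\eps_0$. Indeed, $|\partial_z(\chi_*Q_a)|$ is at most $C\eps_0$ if $|y|\le1/\eps_0$, and at most $C\le C\eps_0|y|$ otherwise. Also $\eta|f(a)-f(x)|\le C\min(1,\sqrt s\,|y|)$.
\item[(F2)] $F(a,\cdot,\cdot,0)$ and the derivatives $\partial_a^\alpha\partial_z^kF$, $|\alpha|+k\ge1$, are tempered. Indeed, each differentiation of $\chi_*$ costs at most a factor $C\tau$.
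\end{itemize}

{\it Step 2: Definition of $\Psi$.} Fix $\tau_1$ large. By (F1), Lemma~\ref{lemlin}(i) with $b=0$, and the contraction principle, the problem
\begin{equation}\label{LP}
Z_\tau=AZ+F(a,\tau,y,Z)\quad(\tau>\tau_1),\qquad(1-\Pi)Z(\tau_1)=(1-\Pi)z^a(\tau_1)
\end{equation}
has a unique solution $Z^a$ with $\tn{\jy Z^a}_{1/4}<\infty$. We can write $F(\cdot,Z^a)=F(\cdot,0)+bZ^a$ with $b$ admissible. Hence the family $Z^a$ is uniformly tempered, by Lemma~\ref{lemlin}(ii). We set
$$\Psi(a)=z^a(\tau_1)-Z^a(\tau_1).$$
This is an affine function of $y$, which we identify with a vector of $\R^{n+1}$. If $a\in\T$, then $z^a$ solves \eqref{LP} by \eqref{core}, and is tempered by Lemma~\ref{lembounds}(ii). Thus $Z^a=z^a$, which proves (i).

{\it Step 3: Smoothness.} Let $a,a+h\in U$. We define $Z_0=Z^a$ and, inductively, homogeneous polynomials $Z_j$ of degree $j$ in $h$, whose coefficients are tempered functions of $(\tau,y)$. Namely, $Z_j$ solves \eqref{lin} with $b=F_z(a,\cdot,Z^a)$. The data $g$ and $\phi$ are the terms of degree $j$ in the Taylor expansions in $h$ of $F(a+h,\cdot,Z_0+\dots+Z_{j-1})$ and of $z^{a+h}(\tau_1)$, respectively. By (F2) and Lemma~\ref{lemlin}(ii), the coefficients are uniformly tempered for $a\in U$.

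By Taylor's formula and (F2), the sum $P_k=Z_0+\dots+Z_k$ solves \eqref{LP} at the point $a+h$, up to errors equal to $|h|^{k+1}$ times uniformly tempered functions. By (F1), the difference $Z^{a+h}-P_k$ solves a problem \eqref{lin} with admissible $b$ and with these errors as data. Consequently,
\begin{equation}\label{taylor}
|h|^{-k-1}\bigl(Z^{a+h}-P_k\bigr)\ \hbox{ is uniformly tempered.}
\end{equation}
Thus, for each $k$, the map $\Psi$ has at every point a polynomial expansion of order $k$, with uniformly bounded coefficients and a uniform remainder $O(|h|^{k+1})$. By the converse of Taylor's theorem, $\Psi\in C^\infty(U)$.

{\it Step 4: Proof of (ii).} Let $\tau_2>\tau_1$. By \eqref{core} and continuity, $z^{x_0+h}$ solves the equation in \eqref{LP} on $[\tau_1,\tau_2]$ if $h$ is small. Gronwall's lemma then gives, on this interval,
$$\|z^{x_0+h}-Z^{x_0+h}\|\le C(\tau_2)|\Psi(x_0+h)|=O(|h|^k)\quad\hbox{for every }k.$$
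By \eqref{taylor}, the Taylor coefficients of $h\mapsto z^{x_0+h}$ are therefore those of the $Z_j$. Since $\tau_2$ is arbitrary, they are tempered. We conclude by differentiating with respect to $a$ the identity $(\eta w)(s,a+y\sqrt s)=z^a+\kappa(a)\eta(a+y\sqrt s)$.
\end{proof}

\section{Unique continuation and proof of Theorem~\ref{thm2}}\label{secuc}

\subsection{A local solution that touches down everywhere}

For a function $d\ge0$ on $\R^n$, we set
$$\D(d)=\{\xi+i\zeta\in\mathbb C^n;\ |\zeta|<d(\xi)/4\}.$$

\begin{lemma}\label{lemref}
Let $f$ be analytic and positive near $x_0$. For small $s>0$ and $x$ near $x_0$, equation \eqref{eqw} has a real solution $\tilde w$ with the following properties. It extends holomorphically in $x$ to a fixed complex neighborhood of $x_0$. There, it has a uniform asymptotic expansion $\tilde w\sim\kappa+\sum_{j\ge1}\kappa_js^j$ as $s\to0$, with holomorphic coefficients.
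\end{lemma}

\begin{proof}
We look for $\tilde w=\kappa+m/s$, and we make the change of variable $x=x_0+i\xi$, which reverses the sign of the Laplacian. With $\hat\kappa(\xi)=\kappa(x_0+i\xi)$, the equation reads
\begin{equation}\label{wick}
m_s-\Delta_\xi m=R[m]:=s\Delta_\xi\hat\kappa+Q(\hat\kappa,m/s).
\end{equation}
Let $\D=\D((r-|\xi|)_+)$ with $r$ small. Extending $R[m]$ by zero to the real points outside $\D$, we solve
$$m(s)=\int_0^se^{(s-\sigma)\Delta}R[m](\sigma)\,d\sigma$$
among the functions that are continuous on $(0,s_1]\times\D$, holomorphic in $\xi$, and such that $\sup s^{-2}|m|\le C_1$. By Lemma~\ref{lemcomplex}, the right-hand side is bounded by $C(s^2+C_1^2s^3)$, and its Lipschitz constant is at most $CC_1s_1$. Taking $C_1$ large and then $s_1$ small, we obtain a unique fixed point. It satisfies
\begin{equation}\label{wick2}
m(s)=\int_0^s\bigl(\Delta m+R[m]\bigr)\,d\sigma
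\end{equation}
at the real points of $\D$, hence in $\D$.

The map $m(s,\xi)\mapsto\overline{m(s,-\bar\xi)}$ preserves the fixed point problem. By uniqueness, $m$ is real for imaginary $\xi$, that is, for real $x$.

Finally, suppose that $m$ is a polynomial in $s$ up to a locally uniform error $O(s^j)$, which is true for $j=2$. Then so are $\Delta m$, by Cauchy's estimates, and $R[m]$, because $Q_q(\hat\kappa,m/s)=O(s)$. By \eqref{wick2}, the same holds for $m$ with $j+1$ instead of $j$.
\end{proof}

\subsection{Unique continuation}

\begin{proposition}\label{propuc}
Let $f$ be analytic near $x_0\in\T$. If the map $\Psi$ of Proposition~\ref{proppsi} vanishes to infinite order at $x_0$, then $x_0$ is an interior point of $\T$.
\end{proposition}

\begin{proof}
Let $\omega=\eta_1(w-\tilde w)$, where the cut-off $\eta_1$ equals $1$ near $x_0$ and has small support. We use the similarity variables centered at $x_0$. By \eqref{eqw}, \eqref{chvar} and Lemma~\ref{lembounds}(iii), there is $c_1>0$ such that
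\begin{equation}\label{eqomega}
\omega_\tau=A\omega+R,\qquad R=b\omega+G,\qquad|b|\le C\min(1,|\omega|+s),\qquad\|G\|\le Ce^{-2c_1/s}.
\end{equation}
Here $b=0$ where $\eta_1\ne1$, and $G$ collects all the terms supported in that region. By Lemmas~\ref{lembounds}(ii) and \ref{lemode}, we have $\|\omega\|\to0$. By Proposition~\ref{proppsi}(ii),
\begin{equation}\label{derivs}
|\partial_y^\alpha\omega|\le C_\alpha s^{|\alpha|/2-1/4}\jy^{K_\alpha}\quad\hbox{for all }\alpha.
\end{equation}

{\it Step 1: Decay of the potential.} Let $\omega_0=(\omega,1)$. By \eqref{derivs}, $|\omega-\omega_0|\le Cs^{1/4}\jy^K$. Hence $\omega_0'=\omega_0+O(\omega_0^2+s^{1/2})$. Integrating from $+\infty$, we see that $\bar\omega(\tau)=\sup_{[\tau,\infty)}|\omega_0|$ satisfies $\bar\omega\le C(\bar\omega^2+s^{1/2})$. As $\bar\omega\to0$, we get $\bar\omega\le Cs^{1/2}$. Therefore $|\omega|\le Cs^{1/4}\jy^K$ with $K\ge1$, and
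\begin{equation}\label{bdecay}
|b|\le C\min\bigl(1,s^{1/4}\jy^K\bigr)\le Cs^\lambda\jy,\qquad\lambda:=1/(4K).
\end{equation}

{\it Step 2: Frequency estimate.} Set $I=\|\omega\|^2$. We shall show that $I\le Ce^{-c_1/s}$. Assume the contrary. Where $I>0$, let $N=\|\nabla\omega\|^2/I$ and $X=\mathcal L\omega+N\omega$, so that $(X,\omega)=0$. We compute
$$(\log I)'=2-2N+\frac{2(R,\omega)}I,\qquad N'=-\frac2I(X,\omega_\tau)=-\frac2I\bigl(\|X\|^2+(X,R)\bigr)\le\frac{\|R\|^2}{2I}.$$
As long as $I>e^{-3c_1/s}$, it follows from \eqref{hardy}, \eqref{eqomega} and \eqref{bdecay} that
\begin{equation}\label{freq}
\|R\|^2\le Cs^{2\lambda}(1+N)I,\qquad N'\le Cs^{2\lambda}(1+N),\qquad|(\log I)'+2N|\le C.
\end{equation}
The function $\log I+c_1e^\tau$ is unbounded from above. So there are arbitrarily large times $\tau_*$ at which both it and its derivative are nonnegative. At such a time, $2N(\tau_*)\le c_1e^{\tau_*}+C$.

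Take $\tau_*$ large, and consider the maximal interval starting at $\tau_*$ on which $I>e^{-3c_1/s}$. On this interval, \eqref{freq} gives $1+N\le\frac32(1+N(\tau_*))$. Hence $(\log I)'\ge-2c_1e^{\tau_*}$ and
$$\log I\ge-c_1e^{\tau_*}\bigl(1+2(\tau-\tau_*)\bigr)\ge-2c_1e^\tau.$$
The interval is thus unbounded. We conclude that $N$ is bounded, and that
\begin{equation}\label{polylow}
\|\omega\|\ge cs^C,\qquad\|R\|\le Cs^\lambda\|\omega\|\qquad\hbox{for $\tau$ large.}
\end{equation}

{\it Step 3: Contradiction.} By \eqref{polylow}, the number $\mu=\sup\{\nu;\ \|\omega\|=O(s^\nu)\}$ is finite. Set $\nu=\mu+\lambda/2$, so that $\|R\|=O(s^\nu)$. Let $k$ be the least integer such that $k/2-1/4\ge\nu$. By the Gaussian Poincar\'e inequality and \eqref{derivs},
$$\Bigl\|\sum_{j\ge k}\Pi_j\omega\Bigr\|\le C\|\nabla_y^k\omega\|=O(s^\nu).$$
If $j<k$, then $j/2-1<\mu$, so that $s^{1-j/2}\Pi_j\omega\to0$. Hence
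$$\Pi_j\omega(\tau)=-\int_\tau^\infty e^{(1-j/2)(\tau-\tau')}\Pi_jR(\tau')\,d\tau'=O(s^\nu).$$
Therefore $\|\omega\|=O(s^\nu)$, which contradicts the definition of $\mu$.

{\it Step 4: Conclusion.} We have proved that $I\le Ce^{-c_1/s}$. For $r$ small, it follows that
$$\int_{B(x_0,r)}|w-\tilde w|^2dx\le Cs^{n/2}e^{r^2/4s}I\to0.$$
Since $\tilde w$ is bounded and $v=s^\beta w$ is monotone in time, $v(t,x)\to0$ as $t\to T$ for a.e.\ $x\in B(x_0,r)$. As $\T$ is closed, it contains this ball.
\end{proof}

We note the following consequence:
\begin{equation}\label{closed}
\mathcal A_f\cap{\rm int}\,\T\ \hbox{ is both open and closed in }\mathcal A_f.
\end{equation}
Indeed, if $x_0\in\mathcal A_f$ is a limit of interior points of $\T$, then all the derivatives of $\Psi$ vanish at those points, hence at $x_0$.

\subsection{Proof of Theorem~\ref{thm2}}

By \eqref{compact}, the set $\T$ contains no connected component of $\{x\in\Omega;\ f(x)>0\}$. By \eqref{closed}, its interior is empty. Let $x_0\in\T$. By Proposition~\ref{propuc}, some component $\psi$ of $\Psi$ vanishes at $x_0$ to a finite order $k\ge1$. We have $\partial_e^k\psi(x_0)\ne0$ for an open and dense set of directions $e$. Choose a basis $e_1,\dots,e_n$ of such directions, and shrink the ball $U$ so that $\partial_{e_i}^k\psi\ne0$ in $U$. This proves (i).

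Each point of $\T\cap U$ lies on one of the smooth hypersurfaces $\{\partial^\alpha\psi=0,\ \nabla\partial^\alpha\psi\ne0\}$, $|\alpha|<k$. By Rolle's theorem, a line parallel to $e_i$ meets $\T\cap U$ in at most $k$ points. Denoting by $\mathbf n$ the unit normal, we deduce from the area formula that
$$\mathcal H^{n-1}(\T\cap U)\le C\sum_i\int_{\T\cap U}|\mathbf n\cdot e_i|\,d\mathcal H^{n-1}\le Ck\,({\rm diam}\,U)^{n-1}.$$
Assertion (ii) follows by compactness.

In case (iii), $\T$ is invariant under the orthogonal group. We may take $e_1$ such that $e_1\cdot x_0\ne0$ if $x_0\ne0$. Since $x_0$ is isolated in $\T\cap(x_0+\R e_1)$, the number $|x_0|$ is isolated in the compact set $\{|x|;\ x\in\T\}$. This set is therefore finite. \qed

\section{Proof of Theorem~\ref{thm3}}\label{secconv}

In view of \eqref{closed}, it suffices to prove that $f$ is analytic near any interior point $x_0$ of $\T$. Let $\kappa_0=\kappa(x_0)$, and choose $\gamma\in(0,1/2)$ such that $f\in C^{2\gamma}$. Equation \eqref{eqw} keeps its form under the change of variables $(s,x)\mapsto(r^2s,x_0+rx)$. Given $\eps>0$, we take $r$ small. By Lemma~\ref{lemode}, we may then assume that
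$$|w-\kappa_0|+\sqrt s\,|\nabla w|\le\eps\ \hbox{ in }(0,1]\times B(0,2),\qquad\|\kappa-\kappa_0\|_{C^{2\gamma}(B(0,2))}\le\eps,$$
and that $w(s)\to\kappa$ uniformly in $B(0,2)$. In this section, $C$ is independent of $\eps$.

Let $\eta\in C_c^\infty(B(0,2))$, with $0\le\eta\le1$ and $\eta=1$ on $B(0,1)$. Set
$$\ell=\eta(\kappa-\kappa_0),\qquad q=\eta(w-\kappa),\qquad m=s\eta(w-\kappa_0)=s(\ell+q).$$
By \eqref{eqw}, we have $m_s+\Delta m=\ell+R_0$ in $(0,1]\times\R^n$, where
\begin{equation}\label{R0}
R_0=Q(\kappa_0+\ell,q)\ \hbox{ in }B(0,1),\qquad|R_0|\le C\eps\bigl(|q|+\sqrt s\bigr)\ \hbox{ in }\R^n.
\end{equation}
Since $m(0)=0$, Duhamel's formula gives
\begin{equation}\label{duh}
m(s)=e^{(1-s)\Delta}m(1)-\int_s^1e^{(\sigma-s)\Delta}\bigl(\ell+R_0(\sigma)\bigr)d\sigma,\qquad
e^{s\Delta}m(s)=\int_0^se^{\sigma\Delta}\bigl(\ell+R_0(\sigma)\bigr)d\sigma.
\end{equation}

{\it Step 1: A rate of convergence.} The second identity in \eqref{duh} yields
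$$\|e^{s\Delta}q(s)\|_\infty\le C\eps s^\gamma+\frac1s\int_0^s\|R_0\|_\infty\,d\sigma.$$
The operator $(1-e^{s\Delta})^2e^{\sigma\Delta}$ has norm at most $Cs^2(s+\sigma)^{-2}$ in $L^\infty$, and at most $Cs^2(s+\sigma)^{\gamma-2}$ from $C^{2\gamma}$ to $L^\infty$. Hence the first identity yields
$$\|(1-e^{s\Delta})^2q(s)\|_\infty\le C\eps s^\gamma+Cs\int_s^1\sigma^{-2}\|R_0\|_\infty\,d\sigma.$$
Since $1=(1-e^{s\Delta})^2+(2-e^{s\Delta})e^{s\Delta}$, we deduce from \eqref{R0} that
$$\|q(s)\|_\infty\le C\eps s^\gamma+C\eps\int_0^1\frac s{(s+\sigma)^2}\|q(\sigma)\|_\infty\,d\sigma.$$
This integral operator is bounded on $L^\infty(0,1)$, and it maps $s^\gamma$ to a function bounded by $Cs^\gamma$. For $\eps$ small, iteration gives $|q|+|R_0|\le C\eps s^\gamma$.

{\it Step 2: A closed equation for $R_0$.} Subtract from the first identity in \eqref{duh} its value at $s=0$. We get
$$m(s)=s\bigl(h_1+h_2(s)\bigr)+s\bigl(L_1R_0+L_2R_0(s)\bigr),$$
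where
$$h_1=e^\Delta\bigl(\ell-\Delta m(1)\bigr),\qquad s\,h_2(s)=\bigl(e^{(1-s)\Delta}-e^\Delta\bigr)m(1)+\int_{1-s}^1e^{\sigma\Delta}\ell\,d\sigma-sh_1,$$
and
$$L_1R=\int_0^1\Delta e^{\sigma\Delta}R\,d\sigma,\qquad
s\,L_2R(s)=\int_0^s(1-s\Delta)e^{\sigma\Delta}R\,d\sigma+\int_s^1\bigl(e^{\sigma\Delta}-e^{(\sigma-s)\Delta}-s\Delta e^{\sigma\Delta}\bigr)R\,d\sigma.$$

Let $d_s(\xi)=\min\bigl((1-|\xi|)_+,\sqrt{1-s}\bigr)$ and $\D_s=\R^n\cup\D(d_s)$. Let $\mathcal X$ be the Banach space of measurable functions $R(s,\xi)$, $0<s<1$, $\xi\in\D_s$, that are holomorphic in $\D(d_s)$ for each $s$, with norm $\|R\|_{\mathcal X}=\sup s^{-\gamma}|R|$.

We have $d_s\le d_\sigma+\sqrt{\sigma'}$ whenever $\sigma'\ge(\sigma-s)_+$. So Lemma~\ref{lemcomplex} applies to every heat operator in the above formulas. We use it together with Taylor's formula, which bounds the last integrand by $Cs^2\sigma^{\gamma-2}\|R\|_{\mathcal X}$ for $\sigma\ge2s$. We obtain
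\begin{equation}\label{L12}
\begin{array}{lll}
|h_1|\le C\eps,&\ |L_1R|\le C\|R\|_{\mathcal X}&\hbox{ in }\D_0,\\[1mm]
|h_2(s)|\le C\eps s,&\ |L_2R(s)|\le Cs^\gamma\|R\|_{\mathcal X}&\hbox{ in }\D_s.
\end{array}
\end{equation}
The same bounds hold on $\R^n$ in the space $\mathcal X_\R$ obtained by replacing $\D_s$ with $\R^n$. By Step 1, $R_0\in\mathcal X_\R$. Letting $s\to0$ in the formula for $m/s=\ell+q$, we find
$$\ell=h_1+L_1R_0,\qquad q=h_2+L_2R_0.$$
By \eqref{R0}, $R_0$ is thus a fixed point of the map
$$\Theta(R)=\left\{\begin{array}{ll}Q(\kappa_0+h_1+L_1R,\ h_2+L_2R)&\hbox{if }|{\rm Re}\,\xi|<1,\\ R_0&\hbox{otherwise.}\end{array}\right.$$

{\it Step 3: Conclusion.} The function $Q$ is holomorphic near $(\kappa_0,0)$ and vanishes to second order on $\{q=0\}$. By \eqref{L12}, for $\eps$ small, $\Theta$ is a contraction of the closed ball of radius $\sqrt\eps$, both in $\mathcal X$ and in $\mathcal X_\R$. By uniqueness in $\mathcal X_\R$, the function $R_0$ is the restriction of the fixed point $R\in\mathcal X$. Hence $\ell=h_1+L_1R$ is holomorphic in $\D(d_0)$. It follows that $\kappa$, and therefore $f=\beta\kappa^{p+1}$, is analytic near $x_0$. \qed

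\section{Proof of Theorem~\ref{thm1}}\label{secjunction}

It remains to study the points where two different analytic pieces meet. Touchdown on one side of such a point is compatible with the linearized equation. The obstruction comes from the quadratic terms.

\begin{proposition}\label{propjunction}
Let $n=1$ and $0\in\T$. Assume that, near $0$, we have $f=f_++g\mathbf 1_{\{x<0\}}$, where $f_+$ and $g$ are analytic and $g\not\equiv0$. Then $0$ is not a limit of positive touchdown points.
\end{proposition}

\begin{proof}
Since $f$ is continuous, $g=g_0x^k+O(x^{k+1})$ with $k\ge1$ and $g_0\ne0$. Let $\kappa_0=\kappa(0)$ and $g_-=g\mathbf 1_{\{x<0\}}$. Let $\tilde w$ be given by Lemma~\ref{lemref} for the profile $f_+$. Let $E$ be as in the proof of Proposition~\ref{proppsi}, with $c_0$ so small that $w,\tilde w\ge2c_0$ near $x=0$. By \eqref{eqw} and \eqref{chvar}, the difference $\omega=w-\tilde w$ solves
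$$\omega_\tau-A\omega=\mathcal F(s,x,\omega):=-p\beta\omega-f_+\bigl[E(\tilde w+\omega)-\tilde w^{-p}\bigr]-g_-E(\tilde w+\omega).$$
The function $b_1=p(f_+\tilde w^{-p-1}-\beta)/s$ has a Taylor expansion to every order at $(s,x)=(0,0)$. For all $\omega\in\R$, we have
\begin{equation}\label{Fexp}
\begin{array}{c}
\mathcal F=-g_-\tilde w^{-p}+\bigl(sb_1+pg_-\tilde w^{-p-1}\bigr)\omega-\dfrac p{2\kappa_0}\omega^2+O\bigl((s+|x|)\omega^2+|\omega|^3\bigr),\\[3mm]
|\mathcal F_\omega|\le C\min\bigl(1,|\omega|+s+|g_-|\bigr).
\end{array}
\end{equation}
In this proof, $y=x/\sqrt s$ denotes the similarity variable centered at $0$.

{\it Step 1: A one-sided corrector.} We claim that there is a polynomial $P(s,x)$, divisible by $x^{k+2}$, such that
\begin{equation}\label{eqP}
P_s+P_{xx}=g\tilde w^{-p}-b_1P+O\bigl((|x|+\sqrt s)^{2k+1}\bigr).
\end{equation}
Give weight $1$ to $x$ and weight $2$ to $s$, and let $\mathcal I$ denote double integration in $x$ from $0$. If $R$ is a homogeneous polynomial divisible by $x^k$, then the finite sum $\sum_i(-\mathcal I\partial_s)^i\mathcal IR$ is divisible by $x^{k+2}$, and $\partial_s+\partial_x^2$ maps it to $R$. We can thus determine the homogeneous parts of $P$ one after the other, which proves the claim. The first of them is $P_0x^{k+2}$, where
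$$(k+1)(k+2)P_0=g_0\kappa_0^{-p}\ne0.$$
The function $\Gamma=P\mathbf 1_{\{x<0\}}/s$ is $C^2$ in $x$, and
$$\Gamma=P_0s^{k/2}y^{k+2}\mathbf 1_{\{y<0\}}+O\bigl(s^{(k+1)/2}\jy^K\bigr).$$

{\it Step 2: The equation for the remainder.} Let $z=\eta(w-\tilde w-\Gamma)$, where the cut-off $\eta$ has small support and equals $1$ on $[-2r,2r]$. Then
\begin{equation}\label{eqz}
z_\tau=Az+bz+F,\qquad b=\mathbf 1_{\{|x|\le2r\}}\int_0^1\mathcal F_\omega(s,x,\Gamma+\theta z)\,d\theta.
\end{equation}
For $|x|\le2r$, we have $F=\mathcal F(s,x,\Gamma)-(\partial_\tau-A)\Gamma$, which vanishes if $x\ge0$. For $|x|\ge2r$, we have $F=O(s^{-C})$. By \eqref{chvar}, \eqref{Fexp} and \eqref{eqP}, it follows that on the whole line
\begin{equation}\label{forcing}
F=s^k\phi(y)+O\bigl(s^{k+1/2}\jy^K\bigr),\qquad
\phi=\frac{pP_0^2}{\kappa_0}\Bigl[(k+1)(k+2)y^{2k+2}-\frac12y^{2k+4}\Bigr]\mathbf 1_{\{y<0\}}.
\end{equation}
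Let $H_j=(-2)^j\rho^{(j)}/\rho$ be the monic Hermite polynomials, and let $J=2k+2$. The eigenvalue of $H_J$ is $-k$, so this mode is in resonance with the forcing $s^k=e^{-k\tau}$. Integrating by parts and using $\int y^2\rho=2$, we get
\begin{equation}\label{resonance}
(\phi,H_J)=2^J\!\int\phi^{(J)}\rho=2^{J-1}J!\,\frac{pP_0^2}{\kappa_0}\bigl[(k+1)(k+2)-(k+2)(2k+3)\bigr]\ne0.
\end{equation}

By \eqref{chvar}, equation \eqref{eqz} also holds, with the same functions $z,b,F$ of $(s,x)$, in the variable $y'=(x-a)/\sqrt s$ centered at any $a\in\T\cap[0,r]$. On the supports of $\Gamma$, $g_-$ and $F$, we have $|y|\le2|y'|$. Using \eqref{Fexp} and Lemmas~\ref{lembounds}(ii) and \ref{lemode}, we see that, uniformly in such $a$,
\begin{equation}\label{recenter}
b\hbox{ is admissible in }(\tau,y'),\qquad|F|\le Cs^k\langle y'\rangle^K,\qquad|z|\le C\langle y'\rangle^K.
\end{equation}

{\it Step 3: One mode dominates.} We work with the center $0$. We claim that, for some $j\le J$ and as $\tau\to\infty$,
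\begin{equation}\label{dominant}
\|z-\Pi_jz\|+s^k=o(\|\Pi_jz\|),\qquad\|z(\tau-2)\|\le C\|z(\tau)\|.
\end{equation}
Set
$$e_j=\|\Pi_jz\|^2\ \ (j<J),\qquad e_J=\|\Pi_Jz\|^2+\tau s^{2k},\qquad e_{J+1}=\sum_{j>J}\|\Pi_jz\|^2,\qquad\mathcal E=\sum_{j=0}^{J+1}e_j.$$
We have $\|F\|^2=o(\mathcal E)$ and $|(bz,\psi)|\le\eps(\tau)\|z\|\,\|\jy\psi\|$ for all $\psi$. By \eqref{hardy}, it follows that
$$e_j'=(2-j)e_j+o(\mathcal E)\ \ (j\le J),\qquad e_{J+1}'\le\bigl(2-J-\tfrac12\bigr)e_{J+1}+o(\mathcal E).$$
For $j\le J$, the ratio $S_j=(e_0+\dots+e_j)/\mathcal E$ thus satisfies $S_j'\ge\frac12S_j(1-S_j)-o(1)$. Hence it tends to $0$ or to $1$. If $S_J\to0$, then $\mathcal E=O(s^{2k+1/4})$, which contradicts $\mathcal E\ge\tau s^{2k}$.

Let $j$ be the least index such that $S_j\to1$. Then $e_j/\mathcal E\to1$ and $(\log e_j)'\to2-j$. If $j<J$, this gives \eqref{dominant}.

If $j=J$, then $\|z\|=O(s^{k-1/6})$. Since $|b|\le C(|z|+s^{1/2}\jy^K)$ and $|z|\le C\jy^K$, H\"older's inequality yields
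$$|(bz,H_J)|\le C\bigl(\|z\|^{3/2}+s^{1/2}\|z\|\bigr)=O(s^{k+1/4}).$$
By \eqref{forcing}, we get $\bigl(e^{k\tau}(z,H_J)\bigr)'=(\phi,H_J)+O(s^{1/4})$. By \eqref{resonance}, $\|\Pi_Jz\|\sim c\,\tau s^k$. Thus $\tau s^{2k}=o(\|\Pi_Jz\|^2)$, and \eqref{dominant} holds in this case too.

{\it Step 4: Conclusion.} Suppose that $\T\ni a_i\to0$ with $a_i>0$. Let $s_i=a_i^2=e^{-\tau_i}$, and let $z^i$ denote $z$ in the variables centered at $a_i$. Then $z^i(\tau_i,y')=z(\tau_i,y'+1)$.

The semigroup $e^{\sigma\mathcal L}$ is a contraction in $L^4_\rho$, and $e^{2\mathcal L}$ maps $L^2_\rho$ to $L^4_\rho$ (Nelson's inequality \cite{Ne}). Since $b$ is bounded, \eqref{eqz} and \eqref{dominant} give
$$\|z(\tau)\|_{L^4_\rho}\le C\bigl(\|z(\tau-2)\|+s^k\bigr)\le C\|z(\tau)\|.$$
As $\rho(y-1)=e^{y/2-1/4}\rho(y)$, it follows that $\|z^i(\tau_i)\|\le C\|z(\tau_i)\|$. By \eqref{recenter}, we may apply Lemma~\ref{lemlin}(i) to $z^i$ on $[\tau_i,\infty)$, with $\gamma=1/4$. We obtain
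$$|(z^i(\tau_i),1)|\le C\bigl(s_i^k+\eps(\tau_i)\|z(\tau_i)\|\bigr)=o(\|z(\tau_i)\|).$$
On the other hand, $(z^i(\tau_i),1)=(z(\tau_i),e^{y/2-1/4})$ and $(H_j,e^{y/2-1/4})=1$. By \eqref{dominant}, this gives $|(z^i(\tau_i),1)|\ge c\|z(\tau_i)\|>0$ for $i$ large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $a\in\T$, so that $a\in\Omega$ and $f(a)>0$. If $f$ is not analytic near $a$, then $a$ is isolated in $\T$, by Proposition~\ref{propjunction} applied on both sides. If $f$ is analytic near $a$, then by Propositions~\ref{proppsi} and \ref{propuc}, either $a$ is an interior point of $\T$, or $\Psi$ vanishes to finite order at $a$. In the latter case $a$ is again isolated.

An endpoint of a nontrivial connected component of $\T$ would be neither interior nor isolated. Hence $\T$ has no interior point, and all its points are isolated. Being compact, $\T$ is finite.
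\end{proof}

\section{Appendix 1: The heat semigroup in complex domains}

Estimates of the following kind appear in \cite{SW}, \cite{ET}. We need a version in which the domain may grow with time.

\begin{lemma}\label{lemcomplex}
Let $\sigma>0$ and let $d,d'\ge0$ be compactly supported, $1$-Lipschitz functions on $\R^n$, with $d'\le d+\sqrt\sigma$. Let $g$ be bounded and measurable on $\R^n\cup\D(d)$, and holomorphic in $\D(d)$. Then the entire function $e^{\sigma\Delta}g$ satisfies
$$|\Delta^je^{\sigma\Delta}g|\le C(n,j)\,\sigma^{-j}\sup|g|\quad\hbox{ in }\R^n\cup\D(d'),\qquad j\ge0.$$
\end{lemma}

\begin{proof}
The bound is standard at real points. Let $\xi+i\zeta\in\D(d')$. After a rotation, we may assume $\zeta=\lambda e_1$ with $\lambda>0$. Set $\theta=4\lambda/d'(\xi)<1$ and $\varphi(x)=\min(\lambda,\theta d(x)/4)$. In the convolution with the heat kernel, we apply Cauchy's theorem in the variable $x_1$, on each interval where $d>0$. This replaces $\R^n$ with the surface $\{x+i\varphi(x)e_1\}$, which lies in $\R^n\cup\D(d)$. We have $|\partial_1\varphi|\le1/4$ and
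$$0\le\lambda-\varphi(x)\le\tfrac14\bigl(d'(\xi)-d(x)\bigr)_+\le\tfrac14\bigl(|x-\xi|+\sqrt\sigma\bigr).$$
Hence the complex square of the vector $\xi+i\zeta-x-i\varphi(x)e_1$ has real part at least $\frac78|x-\xi|^2-\frac18\sigma$. On the new surface, $\Delta^j$ of the heat kernel is therefore bounded by $C\sigma^{-j-n/2}e^{-|x-\xi|^2/8\sigma}$, and the lemma follows.
\end{proof}

\section{Appendix 2: No touchdown on the boundary}

The following auxiliary fact was used in \eqref{compact}. For constant $f$ and $p>1$, the absence of boundary touchdown is proved in \cite{WY}, and other cases are treated in \cite{GS}, \cite{ES2}. We include a proof for general $f$, based on Moser's logarithmic test function \cite{Mo}.

\begin{proposition}\label{propbdry}
Assume \eqref{hypf} and $T<\infty$. Then $u\le C\delta^\beta(x)$ in $[0,T)\times\Omega$. In particular, $\T\cap\partial\Omega=\emptyset$.
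\end{proposition}

\begin{proof}
The function $u_t$ solves $\partial_tu_t-\Delta u_t=Vu_t$, where $V=pfv^{-p-1}$ is nondecreasing in time. Let $t\ge T/2$, $r\le\delta(x)/4$ and $r^2\le T-t$. Let $\varphi$ be a standard cut-off, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$. Testing the equation with $\varphi^2/u_t$, we get
$$\frac d{dt}\int\varphi^2\log u_t\ge\int V\varphi^2-\int|\nabla\varphi|^2.$$
We integrate from $t$ to $t'$, and average over $t'\in(t+r^2/2,t+r^2)$. At time $t$, we have $u_t\ge cr$ on the support of $\varphi$, by \eqref{GSest}. Since $\int_0^Tu_t\,dt\le1$, Jensen's inequality bounds the average of $\log u_t(t',\cdot)$ by $\log(2/r^2)$. It follows that
$$r^{-n}\int_{B(x,r)}V(t)\le Cr^{-2}(1+|\log r|).$$
The source $g=fv^{-p}$ satisfies $g\le CV^{1-\beta}$. By H\"older's inequality,
\begin{equation}\label{morrey}
r^{-n}\int_{B(x,r)}g(t)\le Cr^{\beta-2}.
\end{equation}

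Set $m_\sigma=\min(1,\delta/\sqrt\sigma)$. For $0<\sigma\le T$, the Dirichlet heat kernel of $\Omega$ is bounded by
$$Cm_\sigma(x)m_\sigma(x')\sigma^{-n/2}e^{-c|x-x'|^2/\sigma}$$
(see \cite{Da}). Cover $\Omega$, with bounded overlap, by balls $B(x_i,r_i)$ such that $r_i=\frac14\sqrt\sigma\,m_\sigma(x_i)$. Applying \eqref{morrey} on each of them, we obtain, for $T/2\le t-\sigma<t<T$,
$$\bigl(e^{\sigma\Delta_\Omega}g(t-\sigma)\bigr)(x)\le Cm_\sigma(x)\sigma^{\beta/2-1}\int_\Omega m_\sigma^{\beta-1}(x')\,\sigma^{-n/2}e^{-c|x-x'|^2/\sigma}dx'\le Cm_\sigma(x)\sigma^{\beta/2-1},$$
where we used $\beta-1>-1$. Since $0<\beta<1$, the integral of the last expression over $\sigma\in(0,T)$ is at most $C\delta^\beta(x)$. We conclude by Duhamel's formula from the time $T/2$, using $u\le C\delta$ for $t\le T/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. B\"ar, {\it Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. 138 (1999), 183--202.

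\bibitem{CM} X.-Y. Chen, H. Matano, {\it Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations}, J. Differential Equations 78 (1989), 160--190.

\bibitem{Da} E.B. Davies, {\it The equivalence of certain heat kernel and Green function bounds}, J. Funct. Anal. 71 (1987), 88--103.

\bibitem{ET} S. Ervedoza, A. Tendani-Soler, {\it On the reachable space for parabolic equations}, arXiv:2507.15407.

\bibitem{EGG} P. Esposito, N. Ghoussoub, Y. Guo, {\it Mathematical analysis of partial differential equations modeling electrostatic MEMS}, Courant Lecture Notes 20, Amer. Math. Soc., 2010.

\bibitem{ES1} C. Esteve, Ph. Souplet, {\it Quantitative touchdown localization for the MEMS problem with variable dielectric permittivity}, arXiv:1710.04035.

\bibitem{ES2} C. Esteve, Ph. Souplet, {\it No touchdown at points of small permittivity and nontrivial touchdown sets for the MEMS problem}, arXiv:1706.04375.

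\bibitem{FK} S. Filippas, R.V. Kohn, {\it Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. 45 (1992), 821--869.

\bibitem{GNZ} T.-E. Ghoul, V.T. Nguyen, H. Zaag, {\it Refined regularity of the blow-up set linked to refined asymptotic behavior for the semilinear heat equation}, arXiv:1610.05722.

\bibitem{G1} J.-S. Guo, {\it On the quenching behavior of the solution of a semilinear parabolic equation}, J. Math. Anal. Appl. 151 (1990), 58--79.

\bibitem{GS} J.-S. Guo, Ph. Souplet, {\it No touchdown at zero points of the permittivity profile for the MEMS problem}, SIAM J. Math. Anal. 47 (2015), 614--625; arXiv:1405.6794.

\bibitem{HV} M.A. Herrero, J.J.L. Vel\'azquez, {\it Blow-up behaviour of one-dimensional semilinear parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 131--189.

\bibitem{MZ} F. Merle, H. Zaag, {\it Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

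\bibitem{Mo} J. Moser, {\it A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Ne} E. Nelson, {\it The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{PB} J.A. Pelesko, D.H. Bernstein, {\it Modeling MEMS and NEMS}, Chapman \& Hall/CRC, 2002.

\bibitem{Po} C.-C. Poon, {\it Unique continuation for parabolic equations}, Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem{SW} A. Strohmaier, A. Waters, {\it Analytic properties of heat equation solutions and reachable sets}, arXiv:2006.05762.

\bibitem{VI} A. Vanderbauwhede, G. Iooss, {\it Center manifold theory in infinite dimensions}, Dynamics Reported (N.S.) 1, Springer, 1992, 125--163.

\bibitem{Ve} J.J.L. Vel\'azquez, {\it Estimates on the $(n-1)$-dimensional Hausdorff measure of the blow-up set for a semilinear heat equation}, Indiana Univ. Math. J. 42 (1993), 445--476.

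\bibitem{WY} K. Wang, G. Yi, {\it Blow up analysis for a parabolic MEMS problem, I: H\"older estimate}, arXiv:2404.03223.

\bibitem{Za} H. Zaag, {\it Determination of the curvature of the blow-up set and refined singular behavior for a semilinear heat equation}, Duke Math. J. 133 (2006), 499--525.

\end{thebibliography}

\end{document}
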